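# The Spectral Gap of the Quantum Polyhedron in 4 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Barrett used the uncertainty principle to explain why a quantum tetrahedron in 4 dimensions has only one state once its face areas are fixed. We turn this explanation into a sharp inequality, for polyhedra with any number of faces. Let $\gamma$ be the spectral gap of the sum of the squared simplicity constraints. For arbitrary spins $j_1\ge\dots\ge j_n$ we prove that $\gamma$ is comparable to $j_3(\Delta+j_n)$, where $\Delta=j_2+\dots+j_n-j_1$, with constants depending only on $n$. When no face dominates, $\gamma$ is comparable to $\sum_a j_a(j_a+1)$, with constants independent of $n$ as well. A state that carries information about the shape of the polyhedron must violate the constraints by an amount of this order.

## Introduction

A state sum model of 4-dimensional quantum gravity attaches a space of states to each 3-cell of a complex. In the Barrett–Crane model [1] this space is cut out by the simplicity constraints, which express that the faces of the cell lie in one hyperplane. For fixed face areas the constraints have a single solution, called the vertex. In 3 dimensions, by contrast, a polyhedron with the same areas has many states. Baez and Barrett [2] traced the difference to the fact that the constraints are conjugate to the variables describing shape.

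Later models impose the constraints only weakly, in order to recover these variables [3, 4, 5]. This raises a question that uniqueness cannot answer: how much must the constraints be violated before a second state appears? In this paper we find the order of magnitude for all spins. We first recall what is known about the vertex, then state the results and sketch the method.

### The uniqueness of the vertex

Label the faces by spins $\mathbf j=(j_1,\dots,j_n)$. The states of the polyhedron in 3 dimensions form the space
$$W=W_{\mathbf j}=\mathrm{Inv}(j_1\otimes\dots\otimes j_n),$$
as in [2, 6]. Let $\hat E_a$ be the angular momentum vector of the $a$th face, and put
$$q_a=j_a(j_a+1),\qquad K_{ab}=\hat E_a\cdot\hat E_b,\qquad x_{ab}=(\hat E_a+\hat E_b)^2 .$$
In 4 dimensions, the closure constraint and the simplicity of each face leave the space $W\otimes W^*=\mathrm{End}(W)$, with the Hilbert–Schmidt norm. The remaining constraints act by $\hat C_{ab}X=[x_{ab},X]$. The vertex is the identity operator.

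Barbieri [7] argued for its uniqueness, assuming that certain $6j$-symbols do not vanish. Reisenberger [8] proved uniqueness for every $n$, and Maran [9] gave another derivation for $n=4$. Bodendorfer, Thiemann and Thurn [10] proposed combining the constraints into one master constraint. We use the simplest such operator,
$$\hat M=\sum_{a<b}\hat C_{ab}^2,\qquad \mathcal E(X)=\langle X,\hat MX\rangle=\sum_{a<b}\|[x_{ab},X]\|^2 .$$
Let $\gamma$ be its smallest eigenvalue on traceless operators. Reisenberger's theorem says that $\gamma>0$. We know of no earlier estimate of $\gamma$ valid for general spins.

Double commutators of this type also describe randomly fluctuating spin couplings [11]. When all the spins are $1/2$, the operator $\hat M$ generates random transpositions, whose spectrum is known [12].

### The size of the gap

Suppose $n\ge4$ and $j_1\ge\dots\ge j_n>0$. Then $\dim W\ge2$ exactly when
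$$\Delta=j_2+\dots+j_n-j_1$$
is a positive integer. We assume this, and set
$$\Gamma=j_3(\Delta+j_n),\qquad S=\sum_a q_a .$$

**Theorem 1.** *There is a constant $A_n$, depending only on $n$, such that*
$$A_n^{-1}\,\Gamma\le\gamma\le A_n\,\Gamma .$$

No genericity is assumed. The theorem covers spins of very different sizes, nearly degenerate polyhedra, and the singular phase spaces set aside in [2], including that of the tetrahedron with equal areas.

**Theorem 2.** *There are absolute constants $\epsilon_0,A>0$ such that, for every $n$, if $q_1\le\epsilon_0S$ then*
$$A^{-1}S\le\gamma\le AS .$$

Together the theorems show that $\gamma$ is comparable to $nj_1^2$ whenever $j_1/j_n$ is bounded, with constants depending only on that bound. In particular, for $n$ equal spins $j$ the gap has order $nj^2$, uniformly in both $n$ and $j$.

Like Reisenberger, we begin with the tetrahedron, where the constraints are given by tridiagonal matrices. We write a traceless diagonal matrix as a sum of commutators and bound the terms using Hardy's inequality. We pass to more faces by fusing two faces into one. For Theorem 2 the induction must lose only a summable amount, and we achieve this by averaging over the pair that is fused. The idea of such an averaged induction comes from the work of Carlen, Carvalho and Loss on Kac's master equation [13, 14], where one freezes a particle instead of fusing a pair.

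In Sections 1–3, the symbols $\lesssim$ and $\asymp$ hide positive constants depending only on $n$. In Section 4 the constants are absolute unless we write $\lesssim_n$.

## 1. Quantum Polyhedra

For any list of spins, $W_{\mathbf j}\neq0$ exactly when $\Delta(\mathbf j)=\sum j_a-2\max j_a$ is a nonnegative integer. We define $\Gamma(\mathbf j)$ by first sorting the list. Note that
$$\Delta\le(n-2)j_3,\qquad \Gamma\le(n-1)j_3^2 .$$
The lower bound in Theorem 1 can be written
$$\min_{c\in\mathbb C}\|X-c\|^2\lesssim\mathcal E(X)/\Gamma. \tag{1}$$
This is trivial when $\dim W\le1$. We may also allow zero spins, since deleting them changes neither $W$ nor $\mathcal E$ and does not decrease $\Gamma$. Splitting $X$ into Hermitian and anti-Hermitian parts, we see that it suffices to prove (1) for Hermitian $X$.

### 1.1 Fusing two faces

Given a pair $p=\{a,b\}$, let $\mathbf j(k)$ be the list in which $j_a,j_b$ are replaced by one spin $k\in j_a\otimes j_b$. Then
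$$W_{\mathbf j}=\bigoplus_kW_{\mathbf j(k)} .$$
Write $\Pi_k$ for the projections onto the summands, and $x_k=k(k+1)$ for the corresponding eigenvalues of $x_{ab}$.

For $c,e\notin p$, the operators $K_{ce}$ and $K_{ac}+K_{bc}$ preserve each summand and act there as the operators $K$ of the fused list. Hence
$$\sum_k\mathcal E(\Pi_kX\Pi_k)\le2\,\mathcal E(X), \tag{2}$$
where each term on the left is computed for the list $\mathbf j(k)$. Since $|x_k-x_l|\ge k+l+1$ for $k\ne l$, we also have
$$\sum_k(k+1)^2\,\|\Pi_kX(1-\Pi_k)\|^2\le\|[x_{ab},X]\|^2 . \tag{3}$$

### 1.2 Counting states

By a *run* we mean a finite set of numbers with unit spacing and no gaps. Fix spins $s_1,\dots,s_r$ and let $N(m)=\dim W_{(m,s_1,\dots,s_r)}$. The support of $N$ is a run.

**Lemma 1.** *Let $M'\subset M$ be runs in the support of $N$, with $|M'|\ge\eta|M|$. Then $\sum_{M'}N\ge c\sum_MN$, where $c>0$ depends only on $r$ and $\eta$.*

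*Proof.* We use the fact that a positive concave sequence on a run is at least half its maximum on at least a quarter of the run. We first prove two properties by induction on $r$, with constants depending on $r$:

(a) neighbouring values of $N$ in its support are comparable;

(b) $N\asymp h^r$ for some positive concave sequence $h$.

Both are trivial for $r=1$. Adding a spin $s$ replaces $N$ by $\sum_{l\in I(m)}N(l)$, where $I(m)$ is the intersection of the old support with $[\,|m-s|,m+s\,]$. The endpoints of $I(m)$ move by at most one when $m$ does, so (a) persists.

The intervals $I(m)$ are sections of a convex polygon, and their endpoints are allowed spins. Extending $h$ by linear interpolation, we see that $|I(m)|$ and $H(m)=\max_{I(m)}h$ are concave in $m$. The new multiplicity is comparable to $|I|H^r$. Since a geometric mean of positive concave functions is concave, (b) persists.

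Now if $|M'|=1$, then $|M|\le1/\eta$ and the lemma follows from (a). Otherwise concavity gives $\max_{M'}h\ge\frac\eta2\max_Mh$, and the lemma follows from (b). ∎

## 2. The Gap of the Quantum Tetrahedron

In this section we prove (1) for $n=4$. We write $J=j_1$, so that $\Gamma\le3J^2$.

### 2.1 Matrix elements

Split the faces into pairs $\{a,b\}$ and $\{c,e\}$. Let $k_0\ge k_0'$ be the numbers $|j_a-j_b|$ and $|j_c-j_e|$. Let $k_1\le k_1'$ be the numbers $j_a+j_b$ and $j_c+j_e$.

The operator $x=x_{ab}$ has an orthonormal eigenbasis $|k\rangle$ with $k_0\le k\le k_1$. In this basis $y=2K_{bc}$ is tridiagonal. Its entries are those in the three-term recursion for the $6j$-symbols [15, 16]. With suitable phases, $\alpha_k=\langle k-1|y|k\rangle$ is positive and
$$\alpha_k^2=\frac{(k^2-k_0^2)(k^2-k_0'^2)\big((k_1+1)^2-k^2\big)\big((k_1'+1)^2-k^2\big)}{4k^2(4k^2-1)} . \tag{4}$$
The diagonal entries are
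$$\beta_k=-\frac{(x_k+q_b-q_a)(x_k+q_c-q_e)}{2x_k},\qquad \beta_0=0 .$$

### 2.2 One pairing

Let $k_*$ be the smallest allowed $k$ with $k+1\ge J/10$. It will exist in each case where we use it. Let $\Pi$ be the projection onto the span of the $|k\rangle$ with $k\ge k_*$.

**Lemma 2.** *Suppose $(k_1-k_0')(k_1'-k_0)\ge\Gamma/2$. For each Hermitian $X$ there is a real number $c$ with $\|\Pi(X-c)\|^2\lesssim\mathcal E(X)/\Gamma$.*

*Proof.* By (3), the off-diagonal entries in the rows $k\ge k_*$ contribute at most $100\,\mathcal E(X)/J^2$, which is acceptable. Let $c$ be the mean of the diagonal entries in these rows. Put $f_k=X_{kk}-c$ for $k\ge k_*$ and $f_k=0$ otherwise. It remains to bound $\|f\|$.

For $k_*<k\le k_1$ set $\delta_k=\min(k-k_*,\,k_1+1-k)$. We need three estimates.

First, put $d=k_1-k_0$, $u=k-k_0$ and $w=k_1+1-k$, so that $1\le u,w\le d$ and $u+w=d+1$. Then
$$k-k_0'\ge\frac ud\,(k_1-k_0'),\qquad k_1'+1-k\ge\frac wd\,(k_1'-k_0).$$
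The factors $k+k_0$, $k+k_0'$, $k_1+1+k$ and $k_1'+1+k$ in (4) are at least $k$. Therefore
$$\alpha_k^2\gtrsim\Gamma\,(uw/d)^2\gtrsim\Gamma\delta_k^2 . \tag{5}$$

Second, let $k_0<k<k_1$. Each linear factor in (4), normalized to have slope $\pm1$, is at least $\frac12\min(u,w)$ at both $k$ and $k+1$. So $r_k=\alpha_k/\alpha_{k+1}$ satisfies
$$r_k\asymp1,\qquad\text{and}\qquad|r_k-r_k^{-1}|\lesssim1/\delta_k\ \text{ if }k>k_* . \tag{6}$$

Third, $\beta_k=-\frac12(x_k+\text{const}+\omega/x_k)$, where $|\omega|=k_0k_0'(k_1+1)(k_1'+1)$. The last term is absent if $k_0=0$. For $k>k_*$ we have $k_0k_0'\le k^2-1$ and $J/10\le k\le2J$, so
$$|\beta_k-\beta_{k-1}|\le k+\frac{(k_1+1)(k_1'+1)}{k}\lesssim J. \tag{7}$$

Now let $F_k=\sum_{l\ge k}f_l$. This vanishes unless $k_*<k\le k_1$, and it also equals $-\sum_{l<k}f_l$. Hardy's inequality says that the sequence of initial averages of a sequence has at most twice its $\ell^2$ norm. Applied from both ends, it gives
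$$\sum_k(F_k/\delta_k)^2\le8\|f\|^2 . \tag{8}$$
Define
$$Z=\sum_k\frac{F_k}{2\alpha_k}\big(|k-1\rangle\langle k|-|k\rangle\langle k-1|\big).$$
By (5) and (8), $\|Z\|^2\lesssim\|f\|^2/\Gamma$. Multiplying out, we find $[y,Z]=\mathrm{diag}(f)+R$. Here $R$ is symmetric, and its only entries on or above the diagonal are
$$R_{k-1,k}=\frac{(\beta_{k-1}-\beta_k)F_k}{2\alpha_k},\qquad R_{k-1,k+1}=\tfrac12\big((r_k-r_k^{-1})F_k-r_kf_k\big).$$
From (5)–(8) we get $\|R\|^2\lesssim(J^2/\Gamma)\|f\|^2$.

Every nonzero entry $R_{kl}$ has $\max(k,l)>k_*$, and hence $|x_k-x_l|\gtrsim J$. Dividing by these differences, we obtain $R=[x,Z']$ with $\|Z'\|^2\lesssim\|f\|^2/\Gamma$. Since $\sum f_k=0$,
$$\|f\|^2=\mathrm{tr}\big(([y,Z]-[x,Z'])X\big)\le\|Z\|\,\|[y,X]\|+\|Z'\|\,\|[x,X]\|\lesssim\|f\|\sqrt{\mathcal E(X)/\Gamma}.\qquad∎$$

### 2.3 Three pairings

For the pairing $\{1,4\},\{2,3\}$ we have
$$k_0=j_1-j_4,\qquad k_1-k_0'\ge j_3,\qquad k_1'-k_0=\max(2j_4,\Delta).$$
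Thus the hypothesis of Lemma 2 holds. If $j_1-j_4+1\ge J/10$, then $\Pi=1$ and (1) follows.

Otherwise $J>10$ and all four spins exceed $0.9J$. Each of the three pairings then has $k_0<0.1J$ and $k_1>1.8J$, so Lemma 2 applies to all of them. Call the resulting projections and constants $\Pi^{(i)}$ and $c_i$.

Each $1-\Pi^{(i)}$ has rank at most $J/10$, while $\dim W>1.7J$. Therefore $\mathrm{tr}(\Pi^{(1)}\Pi^{(i)})\ge\frac12\dim W$. The identity
$$(c_1-c_i)\Pi^{(1)}\Pi^{(i)}=\Pi^{(1)}(X-c_i)\Pi^{(i)}-\Pi^{(1)}(X-c_1)\Pi^{(i)}$$
then gives $|c_1-c_i|^2\dim W\lesssim\mathcal E(X)/\Gamma$. So the conclusion of Lemma 2 holds for all three pairings with the same constant $c_1$.

Finally, closure gives $x_{12}+x_{13}+x_{14}=S>3.2J^2$. Each of these three operators is at most $J^2/100+5J^2\Pi^{(i)}$, for the corresponding $i$. Hence $\sum_i\Pi^{(i)}\ge\frac12$, and
$$\|X-c_1\|^2\le2\sum_i\|\Pi^{(i)}(X-c_1)\|^2\lesssim\mathcal E(X)/\Gamma .$$
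This proves (1) for the tetrahedron.

## 3. The Gap of the Quantum Polyhedron

Throughout this section we fuse the largest face with the smallest. The fused spin takes the values
$$k=j_1-j_n+u,\qquad0\le u\le d=\min(2j_n,\Delta).$$
In the first two subsections we take $n\ge5$ and prove (1) by induction on $n$.

### 3.1 Reduction to a function of one spin

We claim that $\Gamma(\mathbf j(k))\gtrsim\Gamma$ for all $k$. Since $k+j_4\ge j_1$, the third largest spin of $\mathbf j(k)$ is at least $j_3/2$. There are two cases for the other factor of $\Gamma(\mathbf j(k))$.

- If $k\ge j_2$, then $\Delta(\mathbf j(k))=\Delta-u$ and the smallest spin is at least $j_n$. Moreover $\Delta-u+j_n\ge(\Delta+j_n)/3$.
- If $k<j_2$, then $\Delta(\mathbf j(k))=k+j_3+\dots+j_{n-1}-j_2\ge j_3\gtrsim\Delta+j_n$.

This proves the claim. By induction and (2), there are numbers $f_k$ with
$$\sum_k\|\Pi_kX\Pi_k-f_k\Pi_k\|^2\lesssim\mathcal E(X)/\Gamma. \tag{9}$$

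Next we decompose by the total spin $m$ of the faces $1,3,n$:
$$W=\bigoplus_mW_{(j_1,j_3,j_n,m)}\otimes W_{(m,j_2,j_4,\dots,j_{n-1})} .$$
Let $\Pi^m$ be the projections onto the summands, and let $N(m)$ be the dimension of the second factor. Let $Y$ be the orthogonal projection of $X$ onto the operators of the form $\bigoplus_m1\otimes Y_m$.

In terms of the integer $t=m+j_3+j_n-j_1$, the first factor has
$$\Delta_m=\Delta(j_1,j_3,j_n,m)=\min(t,\,2j_3+2j_n-t).$$
Call $m$ *good* if $m\ge j_3/2$ and $\Delta_m+j_n\ge(\Delta+j_n)/(3n)$. For good $m$ we have $\Gamma(j_1,j_3,j_n,m)\gtrsim\Gamma$ and $(m+1)^2\gtrsim\Gamma$.

Expand each diagonal block $\Pi^mX\Pi^m$ in an orthonormal basis of operators on the second factor, and apply the result of Section 2 to the coefficients. For the other blocks, argue as in (3) with $x_{13}+x_{1n}+x_{3n}$, which equals $m(m+1)$ plus a constant. We obtain
$$\sum_{m\ \mathrm{good}}\|\Pi^m(X-Y)\|^2\lesssim\mathcal E(X)/\Gamma. \tag{10}$$

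We can now bound the blocks $\Pi_kX(1-\Pi_k)$. For $k\ge j_3/2$ we use (3). If $k<j_3/2$, then $j_n>j_3/2$ and every compatible $m$ exceeds $j_3/2$, so every such $m$ is good. As $Y$ commutes with $\Pi_k$, these blocks are controlled by (10). Combining this with (9), we find that $f=\sum_kf_k\Pi_k$ satisfies
$$\|X-f\|^2\lesssim\mathcal E(X)/\Gamma. \tag{11}$$

### 3.2 The function is nearly constant

We now index $k$ by $u$ and $m$ by $t$, and write $N_t$ for $N(m)$. The multiplicity $N(m)$ is positive when $|m-j_2|\le j_4+\dots+j_{n-1}$, and the upper end of this range is $t=\Delta$. For such $t$, the triangle inequalities allow exactly the values of $u$ in
$$I_t=\big[\max(0,\,t-2j_3,\,\ell-t),\ \min(2j_n,t)\big],\qquad\ell=2(j_3+j_n-j_1)\le2j_n .$$
Let $\bar f_I$ denote the unweighted mean of $f$ on a run $I$. By (10) and (11), we can replace $X$ by $f$ in (10). Minimizing over $Y$ then gives
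$$\sum_{t\ \mathrm{good}}N_t\sum_{u\in I_t}|f_u-\bar f_{I_t}|^2\lesssim\mathcal E(X)/\Gamma. \tag{12}$$

Put $h=\lceil j_3+j_n\rceil$ and $t_*=\min(h,\Delta)$. Then
$$2j_n\le h\le2j_3,\qquad\tfrac32h\le2j_3+2j_n,\qquad\tfrac98h-2j_3\le j_n/2 .$$
These are immediate if $j_3+j_n$ is an integer. Otherwise they follow from $j_3\ge j_n+\frac12\ge1$. Also $t_*\ge d$ and $t_*\ge\Delta/(n-2)$. The spin $m$ belonging to $t_*$ lies between $j_2$ and $j_2+j_4+\dots+j_{n-1}$. Hence $N_{t_*}>0$ and $I_{t_*}=[0,d]$.

Let $G$ be the set of $t$ with $N_t>0$ and $|t-t_*|\le t_*/8$. It has three properties.

1. *Every $t\in G$ is good.* Indeed $m\ge j_2-h/8\ge\frac34j_3$, and $\Delta_m\ge\frac38t_*$.

2. *Every $I_t$ with $t\in G$ contains the run $B=[\lfloor d/4\rfloor,\lceil3d/4\rceil]$.* The endpoints of $I_t$ are integers, and the upper one is at least $\frac78d$. If $d=2j_n$, then $t-2j_3\le d/4$ and $\ell-t\le d/8$. If $d=\Delta<2j_n$, then $t<2j_3$ and $j_1>j_2+j_3$, so $\ell<0$ and the lower endpoint is $0$.

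3. *For every $u$, a fixed fraction of the rank of $\Pi_k$ comes from $G$.* The values of $t$ compatible with $u$ form a run $M_u\subset[0,\Delta]$ containing $t_*$. So $|M_u\cap G|\gtrsim|M_u|$, and Lemma 1 gives
$$\mathrm{rank}\,\Pi_k=\sum_{t\in M_u}N_t\lesssim\sum_{t\in M_u\cap G}N_t .$$

Since $|I_t|\le d+1\le2|B|$, the second property implies
$$\sum_{u\in I_t}|f_u-\bar f_B|^2\le3\sum_{u\in I_t}|f_u-\bar f_{I_t}|^2\qquad(t\in G).$$
Using the other two properties and (12), we conclude that
$$\|f-\bar f_B\|^2\lesssim\sum_{t\in G}N_t\sum_{u\in I_t}|f_u-\bar f_B|^2\lesssim\mathcal E(X)/\Gamma .$$
With (11), this proves (1).

### 3.3 The upper bound

Let $n\ge4$ and take $X=\sum_ku\,\Pi_k$. By Lemma 1, each of the ranges $u\le d/3$ and $u\ge2d/3$ carries a fixed fraction of $\dim W$. Thus
$$\min_c\|X-c\|^2\gtrsim d^2\dim W .$$

For $c\neq1,n$, the operator $X$ commutes with $K_{1c}+K_{nc}$. By closure it also commutes with $\sum_{c=2}^{n-1}K_{nc}$. Hence
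$$\mathcal E(X)\lesssim\sum_{c=3}^{n-1}\|[K_{nc},X]\|^2 .$$
Decompose by the total spin $m$ of the faces $1,c,n$. In each summand, $2[K_{nc},X]$ has entries $\pm\alpha_k$ next to the diagonal and zeros elsewhere. By (4), $\alpha_k^2\lesssim\phi(j_1,j_n)\,\phi(m,j_c)$, where
$$\phi(r,s)=\frac{(k^2-(r-s)^2)\big((r+s+1)^2-k^2\big)}{k^2},\qquad|r-s|+1\le k\le r+s .$$

We always have $\phi(r,s)\lesssim s\,(r+s+1-k)$. For $k\le s$ this follows from $r\le2s$. For $k>s$ it follows from $r\le2k$ and $k-r+s\le2s$.

Since $m+j_c\le j_2+\dots+j_{n-1}$, this bound gives $\phi(m,j_c)\lesssim j_3\Delta$. If $\Delta\ge j_n$, it also gives $\phi(j_1,j_n)\lesssim j_n^2\le dj_n$. If $\Delta<j_n$, then $j_1>2j_n$ and $k\asymp j_1$, so
$$\phi(j_1,j_n)\asymp u(2j_n+1-u)\lesssim dj_n$$
in this case too. Finally $j_n\Delta\le d(\Delta+j_n)$, so $\alpha_k^2\lesssim d^2\Gamma$. Thus $\mathcal E(X)\lesssim d^2\Gamma\dim W$, which completes the proof of Theorem 1.

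## 4. Polyhedra with Many Faces

The induction above loses a constant factor at each step. We now give an induction that avoids this loss when no face dominates. Spins may vanish in this section. We call a list *$\epsilon$-round* if $W_{\mathbf j}\ne0$, $S>0$ and $q_a\le\epsilon S$ for all $a$. For $\epsilon\le1/10$, fusing a pair changes $S$ by at most $4\epsilon S$ and makes $\max q_a/S$ at most $5\epsilon$.

### 4.1 Unbalanced representations

Fusion produces blocks whose self-dual and anti-self-dual spins differ, so we allow this from the start. Let $\mathbf j,\mathbf j'$ be lists of length $n$, and let $X\colon W_{\mathbf j'}\to W_{\mathbf j}$ be linear. Call a face $a$ *unbalanced* if $j_a\neq j_a'$. Call $X$ *centered* if $\mathbf j\ne\mathbf j'$, or if $\mathbf j=\mathbf j'$ and $\mathrm{tr}X=0$.

For all $a,b$, including $a=b$, put $D_{ab}=K_{ab}X-XK_{ab}$. Closure gives $\sum_bD_{ab}=0$. Define
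$$\mathcal F(X)=\sum_{a,b}\|D_{ab}\|^2+\tfrac12\|D_0\|^2,\qquad D_0=\sum_aD_{aa}.$$
If $\mathbf j=\mathbf j'$, then $\mathcal F=\frac12\mathcal E$. Since $D_{aa}=(q_a-q_a')X$, we have
$$\mathcal F(X)\ge\tfrac14j_a^2\|X\|^2\quad\text{if $a$ is unbalanced}. \tag{13}$$

Fusing a pair $p$ on both sides splits $X$ into blocks $X_{kk'}\colon W_{\mathbf j'(k')}\to W_{\mathbf j(k)}$. Let $\mathcal F_p(X)=\sum_{k,k'}\mathcal F(X_{kk'})$.

**Lemma 3.** *The average of $\mathcal F_p(X)$ over all pairs $p$ is at most $\mathcal F(X)$.*

*Proof.* Fusing $p=\{a,b\}$ adds together the rows $a,b$ and the columns $a,b$ of the array $D$. Taking real parts of inner products, we find
$$\mathcal F_p-\mathcal F=4\sum_{c\notin p}\langle D_{ac},D_{bc}\rangle+2\langle D_{aa},D_{bb}\rangle+4\langle D_{aa}+D_{bb},D_{ab}\rangle+4\|D_{ab}\|^2+2\langle D_0,D_{ab}\rangle .$$
Let $\mathcal A=\sum_a\|D_{aa}\|^2$ and $\mathcal B=\sum_{a\neq b}\|D_{ab}\|^2$. Sum over ordered pairs $a\ne b$, using the vanishing row sums. The result is
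$$4(\mathcal A-\mathcal B)+2(\|D_0\|^2-\mathcal A)-8\mathcal A+4\mathcal B-2\|D_0\|^2=-6\mathcal A\le0.\qquad∎$$

### 4.2 Near independence of pairs

Let $V=j_1\otimes\dots\otimes j_n$. Let $\tau$ be the normalized trace on $V$, and put $\nu=S^{-3/2}\dim V$.

**Lemma 4.** *There is an absolute $\epsilon_1>0$ with the following property. Let $\mathbf j$ be $\epsilon_1$-round, and let $H\ge0$ be an $\mathrm{SU}(2)$-invariant operator on $V$.*

(a) *If $H$ acts trivially on a set $G$ of faces with $\sum_Gq_a\ge S/4$, then $\mathrm{tr}_WH\lesssim\nu\,\tau(H)$.*

(b) *If $H$ acts only on two faces, then $\mathrm{tr}_WH\gtrsim\nu\,\tau(H)$.*

*Proof.* The normalized character of the spin-$j$ representation is
$$\chi_j(\theta)=\frac{\sin(2j+1)\theta}{(2j+1)\sin\theta}.$$
It is the mean of $\cos2m\theta$ over the weights $m$, and the mean of $m^2$ is $q/3$, where $q=j(j+1)$. On $[0,\pi/2]$ we have
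$$\chi_j\ge1-\tfrac23q\theta^2,\qquad\chi_j^2\le(1+q\theta^2/4)^{-1}.$$
To see the second bound when $(2j+1)\theta\le\pi$, use $\chi_j\ge0$ and $\cos z\le1-2z^2/\pi^2$. For larger $\theta$, use $\sin\theta\ge2\theta/\pi$.

For any list with $q_a\le S/4$ for all $a$, concavity of the logarithm now gives
$$\prod_a|\chi_{j_a}(\theta)|\le(1+S\theta^2/16)^{-2}. \tag{14}$$
The left side is symmetric about $\pi/2$, and Haar measure on conjugacy classes is $\frac2\pi\sin^2\theta\,d\theta$. Its integral over $\mathrm{SU}(2)$ is therefore $\lesssim S^{-3/2}$. Apply this to the faces in $G$. Since
$$\mathrm{tr}_WH=\int\mathrm{tr}_V(gH)\,dg,\qquad|\mathrm{tr}_V(gH)|\le\mathrm{tr}_V(H)\prod_{a\in G}|\chi_{j_a}(g)|,$$
we obtain (a).

For a list with integer sum and $q_a\le\epsilon S$, the product $\prod\chi_{j_a}$ is itself symmetric about $\pi/2$. It is positive for $\theta\le(\epsilon S)^{-1/2}$, and at least $1/3$ for $\theta\le S^{-1/2}$. By (14), the range $(\epsilon S)^{-1/2}\le\theta\le\pi/2$ contributes $O(\sqrt\epsilon\,S^{-3/2})$ to its integral. So for small $\epsilon$,
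$$\dim W=\dim V\int\prod_a\chi_{j_a}\,dg\gtrsim S^{-3/2}\dim V .$$
Applied to $\mathbf j(k)$, this proves (b) for $H=\Pi_k$. Any $H$ as in (b) is a nonnegative combination of these projections. ∎

If $\mathbf j$ and $\mathbf j'$ agree outside $p$, let $P_p$ be the orthogonal projection onto those maps whose blocks $X_{kk'}$ are scalars for $k=k'$ and zero otherwise. If they do not agree outside $p$, put $P_p=0$. In either case all blocks of $X-P_pX$ are centered.

**Lemma 5.** *There is an absolute constant $L$ such that, if $\mathbf j$ is $\epsilon_1$-round and $X$ is centered, then $\sum_p\|P_pX\|^2\le L\|X\|^2$.*

*Proof.* Consider only pairs with $P_p\neq0$, and let $V'=j_1'\otimes\dots\otimes j_n'$. The map $P_pX$ is the restriction of an invariant map $y_p\colon V'\to V$ acting only on the faces in $p$. Put $z_p=y_p-\tau(y_p)$ if $\mathbf j=\mathbf j'$, and $z_p=y_p$ otherwise. By Lemma 4(b),
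$$\nu\,\tau(z_pz_p^*)\le\nu\,\tau(y_py_p^*)\lesssim\|P_pX\|^2 .$$

If $p\ne p'$, choose $b\in p\setminus p'$. This face is balanced. The partial trace of $z_p$ over it is an invariant map between irreducible representations, so it vanishes by Schur's lemma and the definition of $z_p$. Hence $\tau(z_pz_{p'}^*)=0$.

We may assume $\epsilon_1\le1/16$. Then the faces can be divided into three groups, each carrying at least $S/4$. Assign each pair to a group that it does not meet. Applying Lemma 4(a) to each of the three classes of pairs, we get
$$\Big\|\sum_pz_p|_{W_{\mathbf j'}}\Big\|^2\lesssim\nu\sum_p\tau(z_pz_p^*)\lesssim\sum_p\|P_pX\|^2 .$$
Since $X$ is centered, $\sum_p\|P_pX\|^2=\langle X,\sum_pz_p|_{W_{\mathbf j'}}\rangle$. The Cauchy–Schwarz inequality finishes the proof. ∎

Lemma 4 also gives the upper bound in Theorem 2. Take $X=K_{12}$. By (b),
$$\min_c\|X-c\|^2\gtrsim\nu\,\tau(K_{12}^2)=\nu q_1q_2/3 .$$
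The nonzero commutators $[K_{ab},X]$ are $\pm i\,\hat E_1\cdot(\hat E_2\times\hat E_c)$, two for each $c\ge3$. The square of this triple product has normalized trace $\frac29q_1q_2q_c$. By (a), $\mathcal E(X)\lesssim\nu q_1q_2S$. Thus $\gamma\lesssim S$.

### 4.3 A bounded number of faces

From now on we fix $\epsilon=\min\big(\epsilon_1/4,\ 1/100,\ 1/(2L+2)\big)$.

**Lemma 6.** *If $\mathbf j$ is $\epsilon$-round, $\mathbf j'$ is arbitrary and $X$ is centered, then $S\|X\|^2\lesssim_n\mathcal F(X)$.*

*Proof.* Sort the faces so that $j_1\ge\dots\ge j_n$. Then $S\lesssim_nj_1^2$.

Suppose first that $\mathbf j=\mathbf j'$. Here we need only that the list be $\frac14$-round. In that case $\sum j_a\ge S/(j_1+1)\ge4j_1$, so $\Delta\ge2j_1$. Also $q_3\ge S/(2n)$. Hence $\Gamma\gtrsim_nS$, and (1) applies.

Now suppose $\mathbf j\neq\mathbf j'$, and put $\kappa=1/(10n)$. If some unbalanced face has $j_a\ge\kappa j_1$, we are done by (13). Otherwise fix an unbalanced face $a$, and fuse all the other unbalanced faces, one at a time, into face 1. By Lemma 3, this splits $X$ into orthogonal blocks whose forms $\mathcal F$ sum to $\lesssim_n\mathcal F(X)$. So it suffices to treat each block.

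In each block the fused face has spin within $j_1/10$ of $j_1$ on the $\mathbf j$ side. If this face is unbalanced, use (13). If not, then $a$ is the only unbalanced face. The new list is $4\epsilon$-round, and its value of $S$ is comparable to the original one.

In the original list, the faces with $j_b<2\kappa j_1$ contribute at most $q_1/5$ to $S\ge q_1/\epsilon$. So at least $1/\epsilon-2\ge2L$ faces $b\ne1$ have $j_b\ge2\kappa j_1$, and none of them has been fused. Writing $X$ again for the block, Lemma 5 provides one such $b$ with $\|P_{ab}X\|^2\le\frac12\|X\|^2$.

Fuse $a$ with $b$. The fused spin $k$ is at least $\kappa j_1$. We apply (13) to the blocks with $k\ne k'$, and the balanced case to the blocks with $k=k'$, whose lists are $20\epsilon$-round. This gives
$$\tfrac12S\|X\|^2\le S\|X-P_{ab}X\|^2\lesssim_n\mathcal F(X).\qquad∎$$

### 4.4 The induction

Set $\lambda=\epsilon^2/8$, $\Lambda=32+2L$ and $n_0=\lceil\Lambda/\lambda\rceil$. Fix $\sigma>0$. For a list of length $n\ge n_0$, define
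$$\Phi_n(\mathbf j)=\Big(\lambda+\frac\Lambda n\Big)\sigma^2-(S-\sigma)^2-Q,\qquad Q=\sum_aq_a^2 .$$
We always have $\Phi_n\le\sigma^2$. If $\Phi_n>0$ and $W_{\mathbf j}\ne0$, then $\sigma/2<S<2\sigma$ and the list is $\epsilon$-round. We claim that there is an absolute $c>0$ such that
$$\sigma\,\mathcal F(X)\ge c\,\Phi_n(\mathbf j)\,\|X\|^2 \tag{15}$$
for all $n\ge n_0$, all $\mathbf j,\mathbf j'$ and all centered $X$.

We may assume $\Phi_n>0$. For $n=n_0$ the claim follows from Lemma 6, and this fixes $c$.

Let $n>n_0$. For a pair $p$, let $\Phi^p=\sum_k\Phi_{n-1}(\mathbf j(k))\Pi_k$, an operator on $W_{\mathbf j}$. Left multiplication by $\Phi^p$ commutes with $P_p$. Subtracting scalars from the balanced blocks does not change $\mathcal F_p$. So the inductive hypothesis, applied to the blocks of $X-P_pX$, gives
$$\sigma\,\mathcal F_p(X)\ge c\,\big\langle X-P_pX,\ \Phi^p(X-P_pX)\big\rangle\ge c\,\big(\langle X,\Phi^pX\rangle-\sigma^2\|P_pX\|^2\big). \tag{16}$$

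To average $\Phi^p$, note that fusing $\{a,b\}$ replaces $S$ and $Q$ by the operators
$$S+2K_{ab},\qquad Q+2q_aq_b+4(q_a+q_b)K_{ab}+4K_{ab}^2 .$$
Closure gives $\sum_{b\ne a}K_{ab}=-q_a$. The Clebsch–Gordan rule gives $K_{ab}^2\le q_aq_b$. Summed over ordered pairs, the increase in $(S-\sigma)^2$ is therefore at most
$$-4S(S-\sigma)+4S^2=4S\sigma,$$
and the increase in $Q$ is at most $6S^2$. These add up to at most $32\sigma^2$. Since $\frac1{n-1}-\frac1n=\frac1{n(n-1)}$, the average of $\Phi^p$ is at least
$$\Phi_n(\mathbf j)+\frac{2L\sigma^2}{n(n-1)} .$$
By Lemma 5, the average of $\|P_pX\|^2$ is at most $2L\|X\|^2/(n(n-1))$. Averaging (16) and using Lemma 3, we obtain (15) with the same $c$.

To finish the proof of Theorem 2, take $\epsilon_0=\lambda/2$ and let $\mathbf j$ be $\epsilon_0$-round. Add zero spins if necessary so that $n\ge n_0$, and take $\sigma=S$. Then $Q\le\lambda S^2/2$, so $\Phi_n\ge\lambda S^2/2$. Since $\mathcal E=2\mathcal F$, inequality (15) gives $\gamma\ge c\lambda S$.

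## 5. Consequences for Quantum Gravity

The uncertainty principle of [2] now takes a quantitative form. Let $\omega$ be any density matrix on $W\otimes W^*$. Its partial trace $\rho$ on $W$ describes the shape of the self-dual polyhedron. The trace distance
$$T=\tfrac12\big\|\rho-(\dim W)^{-1}\big\|_1$$
measures how far this shape is from being completely undetermined.

**Corollary.** *Every state satisfies*
$$\sum_{a<b}\langle\hat C_{ab}^2\rangle\ \ge\ \gamma\,T^2\ \ge\ A_n^{-1}\,j_3(\Delta+j_n)\,T^2 .$$
*Under the hypothesis of Theorem 2, the last expression may be replaced by $A^{-1}ST^2$. Conversely, there is a pure state with $T\ge\frac12$ and $\sum_{a<b}\langle\hat C_{ab}^2\rangle\le\gamma$.*

*Proof.* Let $\psi$ be the normalized vertex, so that $\hat M\ge\gamma(1-|\psi\rangle\langle\psi|)$. By the Fuchs–van de Graaf inequality [17], the squared trace distance from $\omega$ to $\psi$ is at most $1-\langle\psi|\omega|\psi\rangle$. Taking partial traces does not increase the distance, and the partial trace of $\psi$ is maximally mixed. This gives the inequalities.

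For the converse, take a Hermitian eigenvector $X_+-X_-$ of $\hat M$ with eigenvalue $\gamma$, split into positive and negative parts. Both parts are nonzero. We may assume that $X_+$ has rank at most $\frac12\dim W$. We have
$$\langle X_+,\hat MX_-\rangle=-2\sum_{a<b}\mathrm{tr}(X_+x_{ab}X_-x_{ab})\le0,$$
and hence $\mathcal E(X_+)\le\gamma\|X_+\|^2$. The state $X_+/\|X_+\|$ has $T\ge\frac12$. ∎

This limits every scheme that imposes the quadratic constraints approximately on $W\otimes W^*$. Any subspace of dimension at least two contains a unit vector orthogonal to the vertex, and that vector has $\langle\hat M\rangle\ge\gamma$. For the same reason, if the constraints are changed to $\hat C_{ab}+R_{ab}$ with $\sum R_{ab}^*R_{ab}<\gamma$, their common kernel still has dimension at most one. When the spins are all of order $j$, shape information survives only if the total squared violation reaches the order $nj^2$, and a violation of that order is enough.

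Some questions remain. We have found the order of $\gamma$ but not its exact value. When there are many faces and a few of them dominate, our constants depend on $n$. Finally, the argument uses finite-dimensional representations throughout, so it does not cover the Lorentzian model.

## References

1. J. W. Barrett and L. Crane, Relativistic spin networks and quantum gravity, *J. Math. Phys.* 39 (1998), 3296.
2. J. C. Baez and J. W. Barrett, The quantum tetrahedron in 3 and 4 dimensions, gr-qc/9903060.
3. J. Engle, E. Livine, R. Pereira and C. Rovelli, LQG vertex with finite Immirzi parameter, *Nucl. Phys. B* 799 (2008), 136.
4. L. Freidel and K. Krasnov, A new spin foam model for 4d gravity, *Class. Quantum Grav.* 25 (2008), 125018.
5. M. Dupuis and E. R. Livine, Revisiting the simplicity constraints and coherent intertwiners, arXiv:1006.5666.
6. E. Bianchi, P. Donà and S. Speziale, Polyhedra in loop quantum gravity, *Phys. Rev. D* 83 (2011), 044035.
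7. A. Barbieri, Space of the vertices of relativistic spin networks, gr-qc/9709076.
8. M. P. Reisenberger, On relativistic spin network vertices, gr-qc/9809067.
9. S. K. Maran, A systematic derivation of the Riemannian Barrett–Crane intertwiner, gr-qc/0511002.
10. N. Bodendorfer, T. Thiemann and A. Thurn, New variables for classical and quantum gravity in all dimensions III, arXiv:1105.3705; On the implementation of the canonical quantum simplicity constraint, arXiv:1105.3708.
11. S. Moudgalya and O. I. Motrunich, Symmetries as ground states of local superoperators: hydrodynamic implications, *PRX Quantum* 5 (2024), 040330.
12. P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 159.
13. E. A. Carlen, M. C. Carvalho and M. Loss, Determination of the spectral gap for Kac's master equation and related stochastic evolutions, math-ph/0109003.
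14. E. A. Carlen, M. C. Carvalho and M. Loss, Spectral gap for the Kac model with hard sphere collisions, arXiv:1304.5124.
15. J.-M. Lévy-Leblond and M. Lévy-Nahas, Symmetrical coupling of three angular momenta, *J. Math. Phys.* 6 (1965), 1372.
16. K. Schulten and R. G. Gordon, Exact recursive evaluation of 3j- and 6j-coefficients for quantum-mechanical coupling of angular momenta, *J. Math. Phys.* 16 (1975), 1961.
17. C. A. Fuchs and J. van de Graaf, Cryptographic distinguishability measures for quantum-mechanical states, *IEEE Trans. Inform. Theory* 45 (1999), 1216.
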